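\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\En}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}


\begin{document}

\title[Short proofs of uncertainty principles]{Short proofs of the Iosevich--Mayeli uncertainty principles, with applications to signal recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\Z_N^d\to\C$ be a nonzero signal. Iosevich and Mayeli showed, using restriction estimates and Salem sets, that the bound
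$$|\mathrm{supp}(f)|\cdot|\mathrm{supp}(\widehat f)|\ge N^d$$
improves when $\widehat f$ is supported in a generic set. In its strongest form, their theorem says that $f$ must occupy a positive proportion of the group, and its proof rests on Bourgain's $\Lambda(q)$ theorem. We prove this form from scratch in about a page, with explicit constants, and without restriction theory, dyadic scales or concentration inequalities.

We also read off their three deterministic uncertainty principles from one identity. This shortens the proofs for additive energy and for Salem sets, and improves the Salem exponent from $3/4$ to $1/2$. For the principle that assumes a restriction estimate, our argument only compresses the known one. Exact recovery results follow in the usual way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper looks for the most direct route to the main result of Iosevich and Mayeli \cite{IM23}: a signal whose Fourier transform lives on a generic set has a much larger support than the classical uncertainty principle predicts. In \cite{IM23} this is deduced from two conditional principles, one assuming a restriction estimate (Theorem 3.4 there) and one assuming Fourier decay (Theorem 3.13 there). In the journal version \cite{IM25}, Bourgain's theorem \cite{B89} raises the conclusion to the optimal order $|\mathrm{supp}(f)|\ge cN^d$.

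\vskip.125in

We prove all of these uncertainty principles at full strength. The chief simplification concerns the result for generic sets, Theorem \ref{generic} below. Its proof uses one fact about a random set of density $\delta$: it contains $\ell$ given points with probability at most $\delta^\ell$. The conditional principles, collected in Theorem \ref{det}, take a few lines each.

One limitation should be stated at the outset. Taken alone, \cite[Theorem 3.4]{IM23} already has a four-line proof \cite[Theorem 3.2]{ILLY}. Our proof of that implication is a normalized form of the same argument, and we have not found an essentially simpler one. The gain lies in reaching the conclusions for which it was designed without having to establish its hypothesis.

\vskip.125in

Section \ref{prelim} fixes notation and reviews the existing proofs. The uncertainty principles are stated in Section \ref{up} and applied to signal recovery in Section \ref{recovery}. Their proofs occupy Section \ref{proofs}.

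\section{Preliminaries}\label{prelim}

\subsection{The Fourier transform and the classical principle}
Write $G=\Z_N^d$ and $n=N^d\ge2$. With $\chi(t)=e^{2\pi it/N}$, put
$$\widehat f(m)=\frac1n\sum_{x\in G}\chi(-x\cdot m)f(x),\qquad
\|f\|_p=\Big(\frac1n\sum_{x\in G}|f(x)|^p\Big)^{1/p}.$$
Fourier inversion and the Plancherel identity read
$$f(x)=\sum_{m\in G}\chi(x\cdot m)\widehat f(m),\qquad \|f\|_2^2=\sum_{m\in G}|\widehat f(m)|^2.$$
We identify a set with its indicator function, and all logarithms are natural. If $f\neq0$ is supported in $E$ and $\widehat f$ is supported in $\Sigma$, the classical principle of Matolcsi--Sz\H{u}cs \cite{MS73} and Donoho--Stark \cite{DS89} states that
\begin{equation}\label{classical}
|E|\cdot|\Sigma|\ge n.
\end{equation}

The improvements in \cite{IM23} involve the following notions.

\begin{definition} Let $\Sigma\subset G$ be nonempty.
\begin{itemize}
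\item[i)] For $1\le p\le q\le\infty$, the set $\Sigma$ satisfies a \emph{$(p,q)$ restriction estimate} with constant $C_{p,q}$ if every $g:G\to\C$ obeys
\begin{equation}\label{restriction}
\Big(\frac1{|\Sigma|}\sum_{m\in\Sigma}|\widehat g(m)|^q\Big)^{1/q}\le \frac{C_{p,q}}{n}\Big(\sum_{x\in G}|g(x)|^p\Big)^{1/p},
\end{equation}
with the usual reading for infinite exponents.
\item[ii)] The \emph{additive energy} of $\Sigma$ is $\En(\Sigma)=|\{(a,b,a',b')\in\Sigma^4:a+b=a'+b'\}|$.
\item[iii)] The set $\Sigma$ is \emph{Salem at level} $\Lambda>0$ if $|\widehat\Sigma(x)|\le\Lambda n^{-1}|\Sigma|^{1/2}$ for all $x\ne0$.
\end{itemize}
\end{definition}

Expanding the fourth power and using the orthogonality of characters gives
\begin{equation}\label{fourth}
\|h\|_4^4=\sum_{a+b=a'+b'}\widehat h(a)\widehat h(b)\overline{\widehat h(a')\widehat h(b')},
\qquad\text{and in particular}\qquad
\sum_{x\in G}|\widehat\Sigma(x)|^4=\frac{\En(\Sigma)}{n^3}.
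\end{equation}

\subsection{Earlier proofs for generic sets}\label{earlier}
Two routes are taken in \cite{IM23}. The first passes from an energy bound for all subsets of $\Sigma$ to a $(4/3,2)$ restriction estimate, and leads to $|E|\gtrsim n^{2/3}$ for a random $\Sigma$ of size about $n^{1/2}$. The second uses the Fourier decay of a random set of size at most $n/2$, and leads to $|E|\cdot|\Sigma|^{3/4}\gtrsim n(\log n)^{-1/4}$.

In \cite{IM25}, see also the account in \cite[Section 1]{AII25}, the set $\Sigma$ is random of size $\lceil n^{2/q}\rceil$ with $q>2$. Bourgain's inequality $\|f\|_q\le C(q)\|f\|_2$ and H\"older's inequality then give, with probability $1-o(1)$,
\begin{equation}\label{linear}
|E|\ge c(q)\,n.
\end{equation}

The simplest proof of Bourgain's theorem that we know is due to Burstein, Iosevich and Krause \cite{BIK1}, who also note the application to signal recovery. They approximate Fourier coefficients greedily, control all the steps by one potential, and take a union bound over the possible histories. To obtain \eqref{linear} one can stop at their Lemma 2.1. That lemma uses the smoothness of the $L^r$ norm, a dyadic sequence of accuracies with a weighted count of the updates, an exponential moment bound for the random set, and a summation over level sets. In \cite{BIK2} they run the scheme with relative entropy as the potential and with multiplicative updates, a device from online learning (see \cite{LW94}).

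We borrow the greedy scheme, the count of histories and the entropy potential from \cite{BIK1,BIK2}. What we add is the following observation. If an approximation to $\widehat f$ has uniform error $r$, and just one of its $\ell$ largest values sits outside $\Sigma$, then all but $\ell$ values of $|\widehat f|$ are at most $2r$. This lets the $k$th greedy step pay directly for the $k$th block of Fourier coefficients. The scales, the level sets and the exponential moments are then not needed. We do not recover Bourgain's theorem itself.

\section{Uncertainty principles in $\Z_N^d$}\label{up}

\subsection{Restriction, energy and Salem sets}
We begin with the deterministic statements.

\begin{theorem}\label{det}
Let $f:G\to\C$ be nonzero and supported in $E$, with $\widehat f$ supported in $\Sigma$.
\begin{itemize}
\item[i)] If $\Sigma$ satisfies \eqref{restriction}, then $|E|^{1/p}\cdot|\Sigma|\ge n/C_{p,q}$.
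\item[ii)] In all cases, $|E|^3\cdot\En(\Sigma)\ge n^3$.
\item[iii)] If $\Sigma$ is Salem at level $\Lambda$, then $(|E|-1)\cdot|\Sigma|^{1/2}\ge (n-|\Sigma|)/\Lambda$.
\end{itemize}
\end{theorem}

\begin{remark}
Part i) is \cite[Theorem 3.4]{IM23}. It contains \eqref{classical}, since \eqref{restriction} always holds with $C_{1,\infty}=1$.

If $|\Sigma|=\Lambda_{\rm size}n^{1/2}$ and $\En(\Sigma)\le\Lambda_{\rm energy}|\Sigma|^2$, part ii) gives
$$|E|^{3/4}\cdot|\Sigma|\ge n\,\Lambda_{\rm size}^{1/2}\,\Lambda_{\rm energy}^{-1/4}.$$
This is the combined conclusion of Theorems 3.4 and 3.6 of \cite{IM23}, with no assumption on proper subsets of $\Sigma$. The inequality in ii) is due to Aldahleh et al.\ \cite{AII25}.
\end{remark}

\begin{remark}
Multiplying iii) by \eqref{classical} and taking square roots yields
$$|E|\cdot|\Sigma|^{3/4}\ge n\sqrt{\frac{1-|\Sigma|/n}{\Lambda}},$$
which is \cite[Theorem 3.13]{IM23}. Part iii) is itself the coherence bound of Donoho and Elad \cite{DE03}, applied to the rows of the Fourier matrix indexed by $G\setminus\Sigma$.

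Equality can occur in iii). Let $N$ be an odd prime and let $\Sigma\subset\Z_N^2$ be a union of $k=(N+1)/2$ lines through the origin. For $x\ne0$ we have $n\widehat\Sigma(x)\in\{k,1-k\}$, so we may take $\Lambda=k|\Sigma|^{-1/2}\le1$. Since $n-|\Sigma|=(N-1)k$, equality holds when $f$ is the indicator function of the annihilator of one of these lines.
\end{remark}

\vskip.125in

There is a second reason to bypass the passage from energy to restriction. In our normalization, \cite[Theorem 3.6]{IM23} asserts \eqref{energyrestriction} below without the logarithmic factor, and with that exact constant it is false.

\begin{proposition}\label{repair}
Suppose that $\Sigma$ is nonempty and $\En(U)\le K|U|^2$ for all $U\subset\Sigma$. Then every $g:G\to\C$ satisfies
\begin{equation}\label{energyrestriction}
\sum_{m\in\Sigma}|\widehat g(m)|^2\le(1+\log|\Sigma|)\,K^{1/2}\,\|g\|_{4/3}^2.
\end{equation}
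The factor $1+\log|\Sigma|$ cannot be replaced by $1$.
\end{proposition}

We do not decide whether it can be replaced by a larger absolute constant. Nothing else in this paper depends on Proposition \ref{repair}.

\subsection{Generic sets}

\begin{definition}
A random set $\Sigma\subset G$ is \emph{$\delta$-generic} if $\mathbb P(L\subset\Sigma)\le\delta^{|L|}$ for every fixed $L\subset G$.
\end{definition}

This covers independent selection with probability $\delta$. It also covers a uniformly chosen set of size $s$, with $\delta=s/n$, because $(s-j)/(n-j)\le s/n$ for $0\le j<s$.

\begin{theorem}[Uncertainty principle for generic sets]\label{generic}
Let $\Sigma$ be $\delta$-generic, let $A$ be a positive integer, and put $B=64A\log(128A)$. With probability at least $1-14n^3\delta^A$, every nonzero $f:G\to\C$ with $\widehat f$ supported in $\Sigma$ satisfies
\begin{equation}\label{genericbound}
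\|f\|_2^2\le B\|f\|_1^2\qquad\text{and}\qquad|\mathrm{supp}(f)|\ge\frac nB.
\end{equation}
\end{theorem}

\begin{remark}
Suppose that $\Sigma$ has size, or expected size, at most $\lceil n^{2/q}\rceil$ with $q>2$, in either of the two models above. Then $\delta\le2n^{-(q-2)/q}$. The choice $A=\lceil4q/(q-2)\rceil$ proves \eqref{linear} with an explicit $c(q)$ and with probability $1-O_q(1/n)$. A larger $A$ gives any polynomial failure probability.

For any $\delta\le1/2$, the choice $A=\lceil4\log_2n\rceil$ gives $|\mathrm{supp}(f)|\gtrsim n/(\log n\log\log n)$ for large $n$. Together, these two cases contain both generic bounds of \cite{IM23} recalled in Subsection \ref{earlier}.
\end{remark}

\begin{remark}
For comparisons of the $L^1$ and $L^2$ norms on large random sets of characters, see Talagrand \cite{T98}, Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT}, and Burstein, Iosevich and Krause \cite{BIK2,BIK3}. We claim no novelty for the orders of magnitude in \eqref{genericbound}. The contribution is the short proof.
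\end{remark}

\section{Exact recovery in $\Z_N^d$}\label{recovery}

Suppose that $f$ is supported in a nonempty set $E$ and that the values $\widehat f(m)$, $m\in S$, are lost. The standard arguments of Donoho and Stark \cite{DS89} give the following.

\begin{corollary}\label{cor}
\begin{itemize}
\item[i)] No other signal with at most $|E|$ nonzero entries has the same observed frequencies if $S$ satisfies \eqref{restriction} and $(2|E|)^{1/p}|S|<n/C_{p,q}$. The same is true if $S$ is Salem at level $\Lambda$ and $(2|E|-1)|S|^{1/2}<(n-|S|)/\Lambda$.
\item[ii)] Let $S$ be $\delta$-generic, with $A$ and $B$ as in Theorem \ref{generic}. With probability at least $1-14n^3\delta^A$, every $f$ with $|E|<n/(4B)$ is the unique signal of least $L^1$ norm with its observed frequencies.
\end{itemize}
\end{corollary}

\begin{proof}
Any competitor has the form $f+h$, where $h\ne0$ and $\widehat h$ is supported in $S$. In i), the signal $h$ would have at most $2|E|$ nonzero entries, contradicting Theorem \ref{det}. In ii), Cauchy--Schwarz and \eqref{genericbound} give $\|1_Eh\|_1\le(|E|/n)^{1/2}\|h\|_2<\frac12\|h\|_1$. Hence $\|f+h\|_1\ge\|f\|_1+\|h\|_1-2\|1_Eh\|_1>\|f\|_1$.
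\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{det}]
As in the proof of Gershgorin's circle theorem, we look at a largest entry. Translating and rescaling $f$ changes neither $|E|$ nor $\Sigma$, so assume that $f(0)=1$ and $|f|\le1$. By Fourier inversion,
\begin{equation}\label{identity}
1=\sum_{m\in\Sigma}\widehat f(m)=\sum_{x\in E}f(x)\widehat\Sigma(x).
\end{equation}

i) Take $g=f$ in \eqref{restriction}. The left side is at least $1/|\Sigma|$, the mean of $\widehat f$ on $\Sigma$. The right side is at most $C_{p,q}|E|^{1/p}/n$.

ii) By \eqref{identity}, H\"older's inequality and \eqref{fourth}, we have $1\le|E|^3\sum_x|\widehat\Sigma(x)|^4=|E|^3\En(\Sigma)/n^3$.

iii) In the last sum of \eqref{identity}, the term $x=0$ equals $|\Sigma|/n$. Each of the other $|E|-1$ terms has modulus at most $\Lambda|\Sigma|^{1/2}/n$.
\end{proof}

\vskip.125in

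\begin{proof}[Proof of Theorem \ref{generic}]
For a probability vector $\nu$ on $X=G\times\{1,i,-1,-i\}$, define
$$T\nu(m)=\sum_{(x,\omega)\in X}\nu(x,\omega)\,\omega\,\chi(-x\cdot m).$$
Then $|T\nu|\le1$, and $T\nu_0=0$ for the uniform vector $\nu_0$. A \emph{move} is a pair $(m,z)$ with $m\in G$, $z\in n^{-1}\Z[i]$ and $|z|\le1$. It replaces $\nu$ by
$$\frac{\nu e^u}{\sum_X\nu e^u},\qquad\text{where}\quad u(x,\omega)=\re\big(\overline z\,\omega\,\chi(-x\cdot m)\big).$$
There are at most $n(2n+1)^2\le7n^3$ moves.

\vskip.1in

\emph{Step 1: the random event.} For each $k$ with $1\le k<n/A$ and each sequence of $k$ moves, let $\nu$ be the result of applying the sequence to $\nu_0$. Fix a \emph{leading set} of $Ak$ frequencies at which $|T\nu|$ takes its $Ak$ largest values. These sets do not depend on $\Sigma$. We may assume that $7n^3\delta^A\le1/2$, since otherwise there is nothing to prove. The probability that some leading set is contained in $\Sigma$ is then at most
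$$\sum_{k\ge1}(7n^3)^k\delta^{Ak}\le14n^3\delta^A.$$
From now on, assume that no leading set is contained in $\Sigma$.

\vskip.1in

\emph{Step 2: greedy approximation.} Let $f\ne0$ have $\widehat f$ supported in $\Sigma$. Scale it so that $|\re f|+|\im f|$ has mean $1$, and put $R=\|f\|_2^2$. Then
$$\mu(x,\omega)=\frac1n\max\{\re(\overline\omega f(x)),0\}$$
is a probability vector on $X$ with $T\mu=\widehat f$ and $\sum_X\mu^2=R/n$. For a strictly positive probability vector $\nu$, let $D(\nu)=\sum_X\mu\log(\mu/\nu)$, with $0\log0=0$. Jensen's inequality gives
$$D(\nu)\ge0\qquad\text{and}\qquad D(\nu_0)\le\log\Big(4n\sum_X\mu^2\Big)=\log(4R).$$

Given $\nu_k$, choose $m$ so that $w=\widehat f(m)-T\nu_k(m)$ has the largest possible modulus, and put $r_k=|w|\le2$. Round the real and imaginary parts of $w/2$ toward zero to multiples of $1/n$, and call the result $z$. Let $\nu_{k+1}$ be obtained from $\nu_k$ by the move $(m,z)$. Since $|u|\le|z|\le1$, we have $e^u\le1+u+|z|^2$. Using $\log(1+t)\le t$, we get
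\begin{align*}
D(\nu_k)-D(\nu_{k+1})&=\sum_X\mu u-\log\sum_X\nu_ke^u\ \ge\ \sum_X(\mu-\nu_k)u-|z|^2\\
&=\re(\overline zw)-|z|^2=\frac{r_k^2}4-\Big|z-\frac w2\Big|^2\ \ge\ \frac{r_k^2}4-\frac2{n^2}.
\end{align*}
Summing over $0\le k<n$ and using $n\ge2$, we obtain
\begin{equation}\label{budget}
\sum_{k=0}^{n-1}r_k^2\le4\big(1+\log(4R)\big).
\end{equation}

\vskip.1in

\emph{Step 3: each move pays for $A$ coefficients.} We claim that, for $0\le k<n/A$, the bound $|\widehat f|\le2r_k$ holds at all but at most $Ak$ frequencies. For $k=0$ this follows from $T\nu_0=0$. For $k\ge1$, the leading set of $\nu_k$ contains a frequency outside $\Sigma$. There $\widehat f$ vanishes, so $|T\nu_k|\le r_k$ at that frequency. Hence $|T\nu_k|\le r_k$ everywhere off the leading set, and the claim follows from $|\widehat f-T\nu_k|\le r_k$.

List the values of $|\widehat f|$ in decreasing order and cut the list into blocks of length $A$, numbered from $0$, the last possibly shorter. By the claim, the entries of block $k$ are at most $2r_k$. By Plancherel and \eqref{budget},
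$$R\le4A\sum_{k=0}^{n-1}r_k^2\le16A\big(1+\log(4R)\big)\le16A\log(128A)+\frac R2,$$
where the last step is $1+\log t\le t$ with $t=R/(32A)$. Thus $R\le B/2$. Our scaling gives $1\le2\|f\|_1^2$, so $\|f\|_2^2\le B\|f\|_1^2$. The support bound follows from the Cauchy--Schwarz inequality $\|f\|_1^2\le n^{-1}|\mathrm{supp}(f)|\,\|f\|_2^2$.
\end{proof}

\vskip.125in

\begin{proof}[Proof of Proposition \ref{repair}]
Let $a_1\ge a_2\ge\cdots$ be the values of $|\widehat g|$ on $\Sigma$, and let $U\subset\Sigma$ carry the first $j$ of them. Choose $h$ so that $\widehat h$ vanishes off $U$, and on $U$ has modulus one and the same phase as $\widehat g$. By Plancherel, H\"older's inequality and \eqref{fourth},
$$ja_j\le\sum_{m\in U}|\widehat g(m)|=\frac1n\sum_xg(x)\overline{h(x)}\le\|g\|_{4/3}\,\En(U)^{1/4}\le\|g\|_{4/3}\,K^{1/4}j^{1/2}.$$
So $a_j^2\le K^{1/2}\|g\|_{4/3}^2/j$, and summing over $j$ proves \eqref{energyrestriction}.

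Suppose now that \eqref{energyrestriction} held without the logarithmic factor. Let $\widehat h$ be supported in $\Sigma$, and take $g=|h|^2h$. Then
$$\|h\|_4^4=\sum_{m\in\Sigma}\widehat g(m)\overline{\widehat h(m)}\le K^{1/4}\|h\|_4^3\|h\|_2,\qquad\text{so}\qquad\|h\|_4^4\le K\|h\|_2^4.$$
Let $\Sigma=\{0,1,2\}\subset\Z_N$ with $N\ge5$. Its subsets of sizes $1,2,3$ have energies $1,6,19$, so $K=19/9$ is admissible. If $\widehat h$ takes the values $4,5,4$ on $\Sigma$, then $\|h\|_2^2=57$, and the nonzero Fourier coefficients of $h^2$ are $16,40,57,40,16$. Therefore
$$\|h\|_4^4=6961>6859=\tfrac{19}9\cdot57^2,$$
a contradiction.
\end{proof}

\end{document}
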